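\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\nn}{\mathbf n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp Carleman estimates for the Kelvin--Voigt model]
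{Sharp Carleman estimates and an inverse source problem for the
Kelvin--Voigt model with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carleman estimate for the Kelvin--Voigt system with the Dirichlet
condition whose right-hand side contains only $L^2$ norms of the force and of
the normal derivative on a subboundary. The powers of the large parameter in
all interior terms are optimal. The density and the viscosities need only be
Lipschitz, and the tangential derivatives of the weight are unrestricted. A
version for weak solutions allows an anisotropic elasticity tensor which is
merely bounded. It yields Lipschitz stability in an inverse source problem with
traction data on an arbitrary open part of the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T>0$, $n\ge2$, and let $\Omega\subset\R^n$ be a bounded domain of class
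$C^2$ with outward unit normal $\nu$. We fix a relatively open set
$\Gamma\subset\pa\Omega$, on which the observation is made, and write
\[
I=(-T,T),\qquad Q=I\times\Omega,\qquad \Sigma=I\times\pa\Omega,\qquad
\wS=I\times\Gamma .
\]
The symbol $\nabla$ refers to the space variables. We put
$(\nabla u)_{ij}=\pa_ju_i$, $\curl u=\nabla u-(\nabla u)^T$ and
$Z(u)=(\dv u,\curl u)$. The divergence of a matrix is taken row by row, and
$H^{1,2}(Q)=H^1(I;L^2(\Omega))\cap L^2(I;H^2(\Omega))$.

The displacement $w$ of a Kelvin--Voigt body satisfies
\begin{equation}\label{KV}
\rho\,\pa_t^2w=L\pa_tw+\dv(\CC\nabla w)+F\quad\text{in }Q,\qquad w|_\Sigma=0 .
\end{equation}
Here $\CC$ is the elasticity tensor, $F$ is the force, and the viscosity is
described by
\[
Lu=\dv S(u),\qquad S(u)=\lambda(\dv u)\Id+\mu\big(\nabla u+(\nabla u)^T\big).
\]
This model is used for soft tissue, where anisotropy and jumps of the stiffness
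are natural. If $w(0,\cdot)=0$, the velocity $u=\pa_tw$ solves
\begin{equation}\label{eq}
Pu:=\rho\,\pa_tu-Lu=F+\MM\quad\text{in }Q,\qquad u|_\Sigma=0,
\end{equation}
with the memory term $\MM=\dv(\CC\int_0^t\nabla u\,dt')$.

Imanuvilov and Yamamoto \cite[Theorem 1.1]{IY} proved a Carleman estimate for
\eqref{eq} with coefficients of class $C^2$ and isotropic elasticity. Its
right-hand side contains $\dv F$, $\curl F$ and a fractional norm of $F$ on
$\Sigma$. It also contains $\pa_t\pa_\nu u$ and fractional norms of $\pa_\nu u$
and $\pa_\nu^2u$ on $\wS$. On the unobserved part of $\Sigma$ their weight must
satisfy
\begin{equation}\label{cone}
-\pa_\nu\varphi>\sqrt{\frac{\mu}{2(\lambda+2\mu)}}\;|\nabla_{\rm tan}\varphi| .
\end{equation}
In this paper we obtain
\begin{enumerate}
\item an estimate with the same right-hand side as the classical estimate for
the scalar heat equation, for Lipschitz coefficients and without \eqref{cone};
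\item the optimality of the powers of the large parameter;
\item an estimate and an inverse stability result for every bounded tensor
$\CC$.
\end{enumerate}

There are two obstacles. The conjugated Lam\'e operator has double
characteristics, so a full derivative is lost, which is too much for freezing
the coefficients in the usual way. In addition, $\MM$ has the same spatial order
as $L$. We show that \emph{nothing is lost in a boundary layer of width $1/s$},
where $s$ is the large parameter. The solution can then be cut off inside this
layer, and only an estimate for compactly supported functions remains to be
proved. The memory is absorbed through the decay of the weight in time.

We recall the related work. Singular weights go back to Fursikov and Imanuvilov
\cite{FI}. The passage to $\dv u$ and $\curl u$ is classical for the Lam\'e
system, see \cite{AITY,DR}. For the stationary system, an estimate with an
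$L^2$ force is proved in \cite{IY04}, and interior estimates with rough
coefficients in \cite{LNUW}; see \cite{BCD} for the Stokes system. Scalar
parabolic estimates with sources in $H^{-1}$ are due to \cite{IY03,IPY}. Our
proof of the variant needed here splits off a coercive problem, a device also
used in \cite{GR}. Lopatinskii conditions for Carleman estimates are studied in
\cite{Ta,BL}, and localization with frozen Lipschitz coefficients appears in
\cite{DFLVW}. Weighted bounds for time integrals are standard in the
Bukhgeim--Klibanov method \cite{BK,Kl}, and a weight with a corner in time is
used in \cite[Section 7]{IY} for a transport equation. Recent results on scalar
Kelvin--Voigt equations include \cite{ALZ}, with constant principal
coefficients, and \cite{QFYZ}, with the full boundary map as data. To our
knowledge, \cite{IY} is the strongest earlier Carleman estimate up to the
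boundary for the system \eqref{eq}.

Throughout the paper we assume that
\begin{equation}\label{coef}
\rho,\lambda,\mu\ \text{ are Lipschitz on }\overline Q,\qquad
\rho>0,\quad\mu>0,\quad\lambda+2\mu>0\quad\text{on }\overline Q,
\end{equation}
and we set $a=\mu/\rho$, $b=(\lambda+2\mu)/\rho$. Let $\ep_\mu$ be the distance
in $L^\infty(Q)$ from $\nabla\mu$ to $C(\overline Q;\R^n)$. Thus $\ep_\mu=0$ if
$\mu\in C^1(\overline Q)$. Our weights have the form
$\varphi(t,x)=\theta(t)\Phi(t,x)$.

\begin{condition}\label{A1}
The function $\theta$ is positive and locally Lipschitz on $I$, tends to
$+\infty$ as $|t|\to T$, and satisfies $|\theta'|\le C\theta^{3/2}$. The
function $\Phi\in C^2(\overline Q)$ satisfies $\Phi<0$ and $\nabla\Phi\ne0$ on
$\overline Q$, and $\pa_\nu\Phi<0$ on
$\overline I\times(\pa\Omega\setminus\Gamma)$.
\end{condition}

\begin{condition}\label{A2}
Let $\Phi''$ be the spatial Hessian and $\nn=\nabla\Phi/|\nabla\Phi|$. There is
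$K>K_0\ep_\mu$ such that, for $c=a$ and $c=b$ and all unit vectors $e$,
\begin{equation}\label{pc}
\Phi''(e,e)+\Phi''(\nn,\nn)+c^{-1}(\nabla c\cdot e)(\nabla\Phi\cdot e)
\ge K|\nabla\Phi|\quad\text{a.e. in }Q.
\end{equation}
\end{condition}

The number $K_0$ is fixed in Section \ref{Sint}. It depends only on $n$ and on
positive upper and lower bounds for $\rho,\mu,\lambda+2\mu$. Inequality
\eqref{pc} is the usual pseudoconvexity with respect to $\pa_t-c\Delta$. For
$\mu\in C^1(\overline Q)$, any $K>0$ is allowed.

We put $\sigma=s\theta(t)$ and
\[
\N{h}=\N{e^{s\varphi}h}_{L^2(Q)},\qquad
\N{h}_\Sigma=\N{e^{s\varphi}h}_{L^2(\Sigma)},\qquad
\N{h}_{\wS}=\N{e^{s\varphi}h}_{L^2(\wS)}.
\]
Unweighted norms always carry the name of the space. We also write
\begin{gather*}
|u|_\sigma=\sigma|u|+|\nabla u|,\qquad
Vh(t,x)=\Big|\int_0^t|h(t',x)|\,dt'\Big|,\\
J(u)=\sigma|u|+|\nabla u|+\sigma^{-1}|\nabla^2u|+\sigma^{1/2}|Z(u)|
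+\sigma^{-1/2}|\nabla Z(u)|+\sigma^{-1/2}|\pa_tu| .
\end{gather*}
For given constants $C_0,c_0>0$ we consider three kinds of memory:
\begin{enumerate}
\item[(a)] $\MM=0$.
\item[(b)] $|\MM|\le C_0V(|\nabla Z(u)|+|\nabla u|+|u|)$, and
$-t\,\pa_t\varphi\ge c_0t^2\theta$ a.e.
\item[(c)] $|\MM|\le C_0V(|\nabla^2u|+|\nabla u|+|u|)$, and
\begin{equation}\label{steep}
-\sgn(t)\,\pa_t\varphi\ge N\theta\quad\text{a.e. in }Q.
\end{equation}
\end{enumerate}
The isotropic memory of \cite{IY} obeys the bound in (b). The bound in (c)
allows any second order operator with bounded coefficients under the integral.

\begin{theorem}\label{T1}
Assume Conditions \ref{A1} and \ref{A2}, and let $C_0>0$. There is $N$, the same
for all the functions $\Phi-M$ with constant $M\ge0$, with the following
property. In each of the cases {\rm(a), (b), (c)} there are $C,s_0>0$ such that
\begin{equation}\label{main}
\N{J(u)}+\Vert\sigma^{1/2}\pa_\nu u\Vert_\Sigma
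\le C\big(\N{F}+\Vert\sigma^{1/2}\pa_\nu u\Vert_{\wS}\big)
\end{equation}
for all $s\ge s_0$ and all solutions $u\in H^{1,2}(Q)$ of \eqref{eq}.
\end{theorem}

{\bf Example of a weight.}
Let $\Gamma\ne\emptyset$. For a bounded $C^2$ domain $D$ and a ball
$B\Subset D$, there is $\psi\in C^2(\overline D)$ which is positive in $D$,
vanishes on $\pa D$ and has no critical point in $\overline D\setminus B$
\cite[Lemma 1.1]{FI}. We obtain $D$ by pushing $\pa\Omega$ outwards on a compact
part of $\Gamma$, and take $B\Subset D\setminus\overline\Omega$. Let
\begin{equation}\label{ex}
\Phi=e^{\kappa\psi}-M,\qquad M>\max e^{\kappa\psi},\qquad\theta=(T-|t|)^{-2}.
\end{equation}
Condition \ref{A1} holds. The left-hand side of \eqref{pc} is at least
$(\kappa\min_{\overline\Omega}|\nabla\psi|-C)|\nabla\Phi|$, so Condition
\ref{A2} holds for large $\kappa$. Since
$-\sgn(t)\pa_t\varphi\ge2T^{-1}(M-e^{\kappa\psi})\theta$, we then get
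\eqref{steep} by increasing $M$. In case (b) one may also take
$\theta=(T^2-t^2)^{-3}$, as in \cite{IY}.

\smallskip
The estimate of \cite{IY} lies one derivative higher on both sides. At that
level our method gives the following.

\begin{corollary}\label{Cor}
If in Theorem \ref{T1} we also have $F\in L^2(I;H^1(\Omega))$, then
\[
\N{\sigma J(u)}+\Vert\sigma^{3/2}\pa_\nu u\Vert_\Sigma\le
C\big(\N{Z(F)}+\N{e^{s\varphi}F}_{L^2(I;H^{1/2}(\pa\Omega))}
+\Vert\sigma^{1/2}F\Vert_\Sigma+\Vert\sigma^{3/2}\pa_\nu u\Vert_{\wS}\big).
\]
\end{corollary}

This right-hand side is dominated by the one in \cite{IY}, and the left-hand
side contains all the interior terms of \cite{IY} of parabolic order at most
two. We do not estimate the third order terms and the higher traces which also
occur there. Our product form of $\varphi$ includes the example given in
\cite{IY}. The hypothesis on $\pa_t\varphi$ in (b) is a quantitative form of the
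monotonicity assumed there; the boundedness of $t/\pa_t\varphi$ is also used in
the proof of \cite[Proposition 6.1]{IY}.

When $\CC$ is discontinuous we must work with weak solutions. Let
$F,G\in L^2(Q)$ and $g\in L^2(\wS)$. We say that $u\in L^2(I;H^1_0(\Omega))$
\emph{solves $Pu=F+\dv G$ with traction $g$} if
\begin{equation}\label{weak}
\int_Q\big(-u\cdot\pa_t(\rho\phi)+(S(u)+G):\nabla\phi-F\cdot\phi\big)
=\int_{\wS}g\cdot\phi
\end{equation}
for all Lipschitz $\phi$ with compact support in $I\times(\Omega\cup\Gamma)$.
Formally, $g=(S(u)+G)\nu$.

\begin{theorem}\label{T2}
Assume Conditions \ref{A1} and \ref{A2}, and let $C_0\ge0$. If $C_0>0$, assume
\eqref{steep} with a sufficiently large $N$, which is the same for all the
functions $\Phi-M$. There are $C,s_0>0$ with the following property. If $u$
solves $Pu=F+\dv G$ with traction $g$, and $|G|\le G_0+C_0V(\nabla u)$ with
$G_0\in L^2(Q)$, then
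\begin{equation}\label{mainw}
\N{\sigma u}+\N{\nabla u}\le
C\big(\N{F}+\N{\sigma G_0}+\Vert\sigma^{1/2}g\Vert_{\wS}\big),\qquad s\ge s_0 .
\end{equation}
\end{theorem}

For the scalar heat equation one controls $\sigma^{3/2}|u|$ instead of
$\sigma|u|$. For the system no such gain is possible, whichever weight is used.

\begin{theorem}\label{T3}
Assume Condition \ref{A1} and $\lambda+\mu\not\equiv0$. There are $c>0$ and
nonzero complex-valued $u_s\in C_0^\infty(Q)$ such that, for large $s$, each of
the six terms of $J(u_s)$ has norm $\N{\cdot}$ at least $c\N{Pu_s}$.
\end{theorem}

We turn to the application. Let $F=R(t,x)f(x)$ in \eqref{KV}, where $R$ is a
known matrix.

\smallskip\noindent
{\bf Inverse source problem.} {\it Find $f$ from $w_0=w(0,\cdot)$,
$w_1=\pa_tw(0,\cdot)$ and the traction $g=(S(\pa_tw)+\CC\nabla w)\nu$ on
$\wS$.}

\begin{theorem}\label{T4}
Let $\Gamma\neq\emptyset$, and let $\rho,\lambda,\mu$ be independent of $t$. Let
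$\CC,\pa_t\CC,R,\pa_tR\in L^\infty(Q)$ and $|\det R(0,\cdot)|\ge c>0$. No
symmetry or positivity of $\CC$ is required. Suppose that
$w\in H^2(I;H_0^1(\Omega))$ solves \eqref{KV} with $F=Rf$ and
$f\in L^2(\Omega)$, and that $g\in H^1(I;L^2(\Gamma))$. Then
$h=Lw_1+\dv(\CC(0,\cdot)\nabla w_0)$ belongs to $L^2(\Omega)$, and
\begin{equation}\label{inv1}
\N{f}_{L^2(\Omega)}\le C\big(\N{h}_{L^2(\Omega)}+\N{(w_0,w_1)}_{H^1(\Omega)}
+\N{\pa_tg}_{L^2(\wS)}\big).
\end{equation}
If moreover $\CC$, $\pa_t\CC$ and $R(0,\cdot)$ are uniformly Lipschitz in $x$,
$w_0,w_1\in H^2(\Omega)$, $h\in H^1(\Omega)$ and $\pa_t^2w\in H^{1,2}(Q)$, then
\begin{equation}\label{inv2}
\N{f}_{H^1(\Omega)}\le C\big(\N{h}_{H^1(\Omega)}+\N{(w_0,w_1)}_{H^2(\Omega)}
+\Vert\pa_t^2\pa_\nu w\Vert_{L^2(\wS)}\big).
\end{equation}
The constants do not depend on $w$ or $f$.
\end{theorem}

For $C^2$ coefficients we have $\N{h}_{H^1}\le C\N{(w_0,w_1)}_{H^3}$. After a
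shift of time, \eqref{inv2} therefore gives the estimate of
\cite[Theorem 1.2]{IY} with only one of its boundary terms. We do not know
whether \eqref{steep} can be relaxed for anisotropic $\CC$, and we do not treat
anisotropic viscosity.

\section{Proof of Theorem \ref{T1}}\label{S2}

The proof occupies Sections \ref{S2}--\ref{Send}. It uses four lemmas, which are
proved independently in Section \ref{App}.

Put $\ell=s\varphi$ and $r(x)=\operatorname{dist}(x,\pa\Omega)$. The parameter
$s$ is always large, with a threshold that may depend on the coefficients and
the weight, and $o(1)$ refers to $s\to\infty$. Constants $C$ are independent of
$s$ and of the functions estimated. Constants $C_*$ depend only on $n$ and on
upper and lower bounds for $\rho,\mu,\lambda+2\mu$. By Condition \ref{A1}, the
functions $\sigma^ke^\ell$ are bounded for each $s$ and $k$, and
\begin{equation}\label{ell}
|\nabla\ell|+|\nabla^2\ell|\le C\sigma,\qquad
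|\pa_t\ell|+|\nabla\pa_t\ell|+|\sigma'|\le o(1)\,\sigma^{3/2}.
\end{equation}
Replacing $\Phi$ by $\Phi-M$ changes only the rate of this $o(1)$. In the
estimates without memory it therefore affects the threshold for $s$, but not the
constants $C$.

By compactness there is $\delta>0$ such that each $(t_0,x_0)\in\Sigma$ satisfies
\begin{equation}\label{alt}
\pa_\nu\Phi(t_0,x_0)\le-5\delta\qquad\text{or}\qquad
\pa\Omega\cap B(x_0,\delta)\subset\Gamma .
\end{equation}
If $\Gamma=\pa\Omega$, every $\delta>0$ will do. The main step is the following
estimate, which does not use Condition \ref{A2}.

\begin{proposition}\label{layer}
Let $k\in\R$, and let $u$ solve $Pu=F+\dv G$ with traction $g$. Then
\[
\Vert\sigma^ke^{-5\delta\sigma r}|u|_\sigma\Vert\le
C\big(\Vert\sigma^ke^{-4\delta\sigma r}(|G|+\sigma^{-1}|F|)\Vert
+\Vert\sigma^{k-1/2}g\Vert_{\wS}+\Vert\sigma^{k-3/2}|u|_\sigma\Vert\big).
\]
\end{proposition}

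We deduce it from a model problem in $\R^n_+=\{y_n>0\}$. There the weights on
the two sides are linear and slightly different.

\begin{proposition}\label{model}
Let the constants $(a,b,\beta,\gamma_1,\gamma_2)$ range over a compact subset of
$\{a,b>0,\ \beta\in\R^{n-1},\ \gamma_1<\gamma_2\}$, and let $\sigma>0$ be a
constant. Put
\[
S_0(v)=(b-2a)(\dv v)\Id+a(\nabla v+(\nabla v)^T),\qquad
E_j=e^{\sigma(\beta\cdot y'+\gamma_jy_n)}.
\]
Let $v\in L^2(\R;H^1_0(\R^n_+))$ and $f,G\in L^2$ have bounded supports and
satisfy $\pa_tv-\dv(S_0(v)+G)=f$, with traction $g\in L^2$ on $\{y_n=0\}$. Then
\[
\N{E_1|v|_\sigma}_{L^2}\le C\big(\Vert E_2(|G|+\sigma^{-1}|f|)\Vert_{L^2}
+\sigma^{-1/2}\N{E_1g}_{L^2(\{y_n=0\})}\big).
\]
If $\gamma_1\ge0$, the traction need not exist and the last term can be omitted.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{layer}]
Fix $(t_0,x_0)\in\Sigma$, and put $\sigma_0=\sigma(t_0)$ and
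\[
U_\varrho=\{|t-t_0|<\varrho\sigma_0^{-3/2},\ |x-x_0|<\varrho\sigma_0^{-1/2}\}.
\]
By \eqref{ell}, $(\sigma^{-1/2})'=o(1)$. Hence the time interval of $U_1$ lies
in $I$, and on it $\sigma-\sigma_0$ and $\ell(t,x)-\ell(t_0,x)$ are $O(1)$.

After a rigid motion, applied also to the components of $u$, we have $x_0=0$,
and locally $\Omega=\{x_n>\vartheta(x')\}$ with $\vartheta(0)=0$ and
$\nabla\vartheta(0)=0$. The map $y=(x',x_n-\vartheta(x'))$ has Jacobian one. On
$U_1\cap Q$ its differential is $\Id+O(\sigma_0^{-1/2})$, and both $x_n-y_n$ and
$r-y_n$ are $O(\sigma_0^{-1})$. Write $\nabla\Phi(t_0,0)=(\beta,\gamma)$, so
that $\gamma=-\pa_\nu\Phi(t_0,0)$. Taylor's formula gives, on $U_1\cap Q$,
\begin{equation}\label{lin}
\ell-j\delta\sigma r=\ell(t_0,0)
+\sigma_0\big(\beta\cdot y'+(\gamma-j\delta)y_n\big)+O(1),\qquad j=4,5.
\end{equation}

Take $\eta\in C_0^\infty(U_1)$ equal to $1$ on $U_{1/2}$, with
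$|\nabla\eta|\le C\sigma_0^{1/2}$ and $|\pa_t\eta|\le C\sigma_0^{3/2}$. Using
$\eta\phi/\rho$ in \eqref{weak}, we find that $v=\eta u$ satisfies
\[
\pa_tv-\dv\Big(\frac\eta\rho\,(S(u)+G)\Big)
=u\,\pa_t\eta+\frac\eta\rho F-(S(u)+G)\nabla\frac\eta\rho .
\]
In the second case of \eqref{alt} this holds with traction $\eta g/\rho$. We
freeze $a$ and $b$ at $(t_0,0)$, where they differ from their values on $U_1$ by
$O(\sigma_0^{-1/2})$, and pass to the variables $y$. Then $v$ solves the model
problem with data $f',G'$, and in the second case $g'$, supported in the image
of $U_1$ and such that
\[
|G'|+\sigma_0^{-1}|f'|\le C\big(|G|+\sigma^{-1}|F|+\sigma^{-1/2}|u|_\sigma\big),
\qquad |g'|\le C|g| .
\]
Apply Proposition \ref{model} with $\gamma_1=\gamma-5\delta$ and
$\gamma_2=\gamma-4\delta$. In the first case of \eqref{alt} we have
$\gamma_1\ge0$. By \eqref{lin}, in both cases
\begin{multline*}
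\int_{U_{1/2}\cap Q}|u|_\sigma^2e^{2\ell-10\delta\sigma r}\le
C\int_{U_1\cap Q}\big(|G|+\sigma^{-1}|F|+\sigma^{-1/2}|u|_\sigma\big)^2
e^{2\ell-8\delta\sigma r}\\
+C\int_{U_1\cap\wS}\sigma^{-1}|g|^2e^{2\ell},
\end{multline*}
with $C$ independent of $(t_0,x_0)$.

Multiply by $\sigma_0^{2k+(n+2)/2}$ and integrate over $(t_0,x_0)\in\Sigma$. For
given $(t,x)$, the centres for which $(t,x)\in U_1$ form a set of measure at
most $C\sigma^{-(n+2)/2}$. If $r(x)\le\sigma^{-1/2}/8$, the centres for which
$(t,x)\in U_{1/2}$ form a set of measure at least $C^{-1}\sigma^{-(n+2)/2}$. At
all other points $e^{-5\delta\sigma r}\le C\sigma^{-3/2}$. This proves the
asserted inequality with the additional term
$C\Vert\sigma^{k-1/2}e^{-4\delta\sigma r}|u|_\sigma\Vert$ on the right.

Finally, according as $e^{\delta\sigma r}\le\sigma^{1/4}$ or not, we see that
\[
\sigma^{-1/2}e^{-4\delta\sigma r}\le
\sigma^{-1/4}e^{-5\delta\sigma r}+\sigma^{-3/2}.
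\]
So the additional term is absorbed.
\end{proof}

It remains to prove Proposition \ref{model}. By parabolic scaling we may take
$\sigma=1$. We multiply by $e^{\beta\cdot y'}$ and take the Fourier transform in
$(t,y')$, with dual variables $(\tau,\xi)$. We write $y$ for $y_n$ and $\pa$ for
$d/dy$, and set
\[
\zeta=\xi+i\beta,\qquad D=(i\zeta,\pa),\qquad
Av=i\tau v-a(D\cdot D)v-(b-a)D(D\cdot v),
\]
with bilinear products. For almost every $(\tau,\xi)$, the transformed function
$\hat v\in H_0^1(0,\infty)$ satisfies
\begin{equation}\label{ode}
A\hat v=\hat f+\sum_jD_j\hat G_{\cdot j}\quad\text{on }(0,\infty).
\end{equation}
If the traction exists, the extensions by zero satisfy the same equation on
$\R$, with $\hat g\delta_0$ added on the right. Here $\delta_0$ is the Dirac
mass. By Plancherel's theorem it suffices to show, uniformly in $(\tau,\xi)$,
that
\begin{equation}\label{odeest}
\int_0^\infty(|\hat v|^2+|D\hat v|^2)e^{2\gamma_1y}dy\le
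C\int_0^\infty(|\hat f|^2+|\hat G|^2)e^{2\gamma_2y}dy+C|\hat g|^2,
\end{equation}
without the last term if $\gamma_1\ge0$. We distinguish two cases, with a large
constant $R_0$.

\section{Case $|\tau|+|\xi|^2\ge R_0$}

Let $|\cdot|_2$ be the norm of $L^2(0,\infty)$. Put $w=e^{\gamma_1y}\hat v$,
$D^0=(i\xi,\pa)$ and $m=|e^{\gamma_1y}(|\hat f|+|\hat G|)|_2$. The difference
$e^{\gamma_1y}De^{-\gamma_1y}-D^0$ is a bounded constant vector. Testing
\eqref{ode} with $e^{\gamma_1y}\overline w$ therefore gives
\[
\Big|\,i\tau|w|_2^2+a|D^0w|_2^2+(b-a)|D^0\cdot w|_2^2\,\Big|
\le C(|D^0w|_2+|w|_2)(|w|_2+m).
\]
Extending $w$ by zero and using the Fourier transform, we get
$|D^0\cdot w|_2\le|D^0w|_2$. So the real part of the expression on the left is
at least $\min(a,b)|D^0w|_2^2$, and
\[
(|\tau|+|\xi|^2)|w|_2^2+|\pa w|_2^2\le C(|w|_2^2+m^2).
\]
For large $R_0$ this implies \eqref{odeest} without the last term.

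\section{Case $|\tau|+|\xi|^2\le R_0$}

For $c=a,b$ choose $k_c$ with $k_c^2=\zeta\cdot\zeta+i\tau/c$ and
$\re k_c\ge0$. Then $i\tau-cD\cdot D=c(k_c^2-\pa^2)$. The Dirichlet problem
satisfies the Lopatinskii condition for every complex $\zeta$:

\begin{proposition}\label{lop}
If $v\in H^1_0(0,\infty)$ and $Av=0$, then $v=0$.
\end{proposition}

\begin{proof}
The coefficient of $\pa^2$ in $A$ is invertible. Hence $v$ is an exponential
polynomial, and it decays exponentially together with its derivatives. Let
$d=D\cdot v$. Applying $D\cdot{}$ to the equation gives $\pa^2d=k_b^2d$. Thus
either $d=0$, or $\re k_b>0$ and $d=d(0)e^{-k_by}$ with $d(0)\neq0$.

The equation reads $a(k_a^2-\pa^2)v=(b-a)Dd$. Multiply it by $e^{-k_ay}$ and
integrate. Since $v(0)=0$, we obtain
\begin{equation}\label{trace}
a\,\pa v(0)=(b-a)\int_0^\infty e^{-k_ay}Dd\,dy .
\end{equation}
Moreover $\pa v_n(0)=d(0)$. If $d\ne0$, the last component of \eqref{trace}
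gives $a=-(b-a)k_b/(k_a+k_b)$, that is,
\[
ak_a+bk_b=0 .
\]
This is impossible, because the real part of the left-hand side is positive.
Hence $d=0$. Now \eqref{trace} gives $\pa v(0)=0$, and so $v=0$.
\end{proof}

This explains why \eqref{cone} is not needed. In \cite[Section 5]{IY} that
condition serves to treat the set $(a+b)\zeta\cdot\zeta=-i\tau$. On this set
$a^2k_a^2=b^2k_b^2$, but the decaying roots satisfy $ak_a=bk_b$, not
$ak_a=-bk_b$.

We now prove \eqref{odeest}. Fix all the parameters, including $(\tau,\xi)$.
Choose $\gamma\in(\gamma_1,\gamma_2)$ with $|\gamma|$ different from $\re k_a$
and $\re k_b$, and let $A_\gamma=e^{\gamma y}Ae^{-\gamma y}$. The determinant of
the symbol of $A_\gamma$ at $\eta\in\R$ is
\[
a^{n-1}b\,\big(k_a^2-(i\eta-\gamma)^2\big)^{n-1}
\big(k_b^2-(i\eta-\gamma)^2\big)\ne0 ,
\]
and the inverse of the symbol is $O((1+\eta^2)^{-1})$. Therefore
\begin{equation}\label{line}
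\N{w}_{H^1(\R)}\le C\N{A_\gamma w}_{H^{-1}(\R)},\qquad w\in H^1(\R).
\end{equation}
If $\gamma_1\ge0$, we claim that also
\begin{equation}\label{half}
\N{w}_{H^1(0,\infty)}\le C\N{A_\gamma w}_{H^{-1}(0,\infty)},\qquad
w\in H_0^1(0,\infty).
\end{equation}
Otherwise there are $w_j$ of norm one with $A_\gamma w_j\to0$ in
$H^{-1}(0,\infty)$. Their extensions by zero satisfy
$A_\gamma w_j=h_j+p_j\delta_0$, where $h_j\to0$ in $H^{-1}(\R)$ and the vectors
$p_j\in\mathbb C^n$ are bounded. Along a subsequence $p_j$ converges, and by
\eqref{line} $w_j$ converges in $H^1$ to some $w\ne0$. Since $\gamma>0$, the
function $e^{-\gamma y}w$ belongs to $H_0^1(0,\infty)$. This contradicts
Proposition \ref{lop}.

Both \eqref{line} and \eqref{half} persist for nearby parameters, with the same
$\gamma$ and twice the constant. Apply them to $w=e^{\gamma y}\hat v$, and use
$e^{\gamma_1y}\le e^{\gamma y}\le e^{\gamma_2y}$ for $y\ge0$. We get
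\eqref{odeest} locally uniformly in the parameters. These range over a compact
set, so Proposition \ref{model} is proved.

\section{Case of functions vanishing near the boundary}\label{Sint}

Choose $\Lambda_0\in C^\infty(\overline Q)$ with
$|\nabla\Phi|/2\le\Lambda_0\le|\nabla\Phi|$, and put $\Lambda=\sigma\Lambda_0$.
Then $\Lambda$ is comparable to $\sigma$, and
\[
\Lambda\le|\nabla\ell|\le2\Lambda,\qquad
|\nabla\Lambda|+|\nabla^2\Lambda|\le C\Lambda,\qquad
|\pa_t\Lambda|\le\Lambda^{3/2}.
\]
We write $|z|_\Lambda=\Lambda|z|+|\nabla z|$ and $H_c=\pa_t-\dv(c\nabla)$. We
call a function \emph{$\varrho$-interior} if it vanishes for $|t|$ near $T$ and
wherever $\Lambda r<\varrho$.

\begin{proposition}\label{interior}
Let $u\in H^{1,2}(Q)$ be $\frac14$-interior. If $Pu=F_0+F_1$ with
$F_0,F_1,Z(F_1)\in L^2(Q)$, then
\[
\N{J(u)}\le C\big(\N{F_0}+\Vert\sigma^{-1}Z(F_1)\Vert
+\Vert\sigma^{-1/2}F_1\Vert\big).
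\]
\end{proposition}

\begin{proof}
Denote the bracket on the right by $\RR$. Let $d=\dv u$, $\omega=\curl u$ and
$Z=Z(u)$. Since $\Delta u=\nabla d+\dv\omega$,
\begin{equation}\label{Lu}
Lu=(\lambda+2\mu)\nabla d+\mu\dv\omega+2(\nabla\mu\cdot\nabla)u
+d\,\nabla\lambda-\omega\nabla\mu .
\end{equation}
Fix $\ep>\ep_\mu$, and choose a smooth field $B$ with
$|2\nabla\mu/\rho-B|\le C_*\ep$. Then
\begin{gather*}
\pa_tu=\nabla(bd)+\dv(a\omega)+(B\cdot\nabla)u+G_1+F_1/\rho,\\
|G_1|\le C_*\ep|\nabla u|+C(|Z|+|F_0|).
\end{gather*}
We take the divergence and the curl of this equation. We use
$\dv\dv(a\omega)=0$ and
$\pa_j\omega_{ik}-\pa_i\omega_{jk}=\pa_k\omega_{ij}$, which gives
\[
\big(\curl\dv(a\omega)\big)_{ij}=\dv(a\nabla\omega_{ij})
+\sum_k\pa_k(\omega_{ik}\pa_ja-\omega_{jk}\pa_ia).
\]
It follows that each component $z$ of $Z$ satisfies $H_cz=f+\dv G$, with $c=b$
for $z=d$ and $c=a$ otherwise, where
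\[
|G|\le C_*\ep|\nabla u|+C(|Z|+|F_0|),\qquad
|f|\le C(|\nabla Z|+|\nabla u|+|Z(F_1)|+|F_1|).
\]
Put $X=\N{\,|u|_\Lambda}$ and $Y=\Vert\Lambda^{-1/2}|Z|_\Lambda\Vert$. The
scalar estimate \eqref{scw} of Lemma \ref{split} yields
\[
K^{1/2}Y\le C_*\ep X+C\RR+o(1)(X+Y).
\]
On the other hand, $|H_au|\le C_*|\nabla d|+C(|\nabla u|+|F_0|+|F_1|)$. Lemma
\ref{scalar} with $k=-1/2$ therefore gives
\[
K^{1/2}X\le C_*Y+C\RR+o(1)X .
\]
Together these imply $KX\le K_0\ep X+C\RR+o(1)X$, where $K_0$ is a constant of
type $C_*$. This is the number in Condition \ref{A2}. We can choose
$\ep>\ep_\mu$ with $K_0\ep<K$, and we obtain $X+Y\le C\RR$.

By \eqref{Lu}, $|\pa_tu|\le C(|\nabla Z|+|\nabla u|+|F_0|+|F_1|)$, which bounds
the last term of $J(u)$. For each $t$, the functions $\nabla^2(e^\ell u)$ and
$\Delta(e^\ell u)$ have the same $L^2(\Omega)$ norm. Hence
$\Vert\sigma^{-1}\nabla^2u\Vert\le C(\Vert\sigma^{-1}\nabla Z\Vert+X)\le C\RR$.
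\end{proof}

\section{End of the proof}\label{Send}

Fix a smooth $\chi_0:\R\to[0,1]$ with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$
on $[2,\infty)$. Put
\[
\chi=\chi_0(\Lambda r),\qquad \eta_j(t)=1-\chi_0(\theta(t)/j),\qquad
\Pi=\{\Lambda r\le2\}.
\]
The function $r$ is of class $C^2$ near $\pa\Omega$. Hence
\begin{equation}\label{cut}
|\nabla\chi|\le C_*\Lambda\mathbf 1_\Pi,\qquad
|\nabla^2\chi|+|\pa_t\chi|\le C_*\Lambda^2\mathbf 1_\Pi,\qquad
|\eta_j'|\le C\theta^{1/2}\mathbf 1_{\{\theta\ge j\}}.
\end{equation}
On $\Pi$ the product $\sigma r$ is bounded. We also use standard $L^2$
regularity. Let $\PP$ be $P$, $H_a$ or $H_b$. If $v\in L^2(I;H^1_0(\Omega))$
vanishes near $t=-T$ and $\PP v\in L^2(Q)$, then
\begin{equation}\label{maxreg}
v\in H^{1,2}(Q),\qquad \N{v}_{H^{1,2}(Q)}\le C\N{\PP v}_{L^2(Q)}.
\end{equation}
This follows from the energy estimate with multiplier $\pa_tv$ and the $H^2$
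regularity of strongly elliptic Dirichlet problems with Lipschitz coefficients.

For a force $F_1$ we set
\[
[F_1]=\Vert\sigma^{-1}Z(F_1)\Vert
+\Vert(\sigma^{-1/2}+e^{-4\delta\sigma r})F_1\Vert .
\]

\begin{proposition}\label{nomem}
Let $k\in\{0,1\}$. If $u\in H^{1,2}(Q)$, $u|_\Sigma=0$ and $Pu=F_0+F_1$, with
$F_0,F_1$ as in Proposition \ref{interior}, then
\begin{equation}\label{both}
\Vert\sigma^kJ(u)\Vert+\Vert\sigma^{k+1/2}\pa_\nu u\Vert_\Sigma\le
C\big(\Vert\sigma^kF_0\Vert+[\sigma^kF_1]
+\Vert\sigma^{k+1/2}\pa_\nu u\Vert_{\wS}\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Vert\sigma^k\eta_j'u\Vert\to0$ as $j\to\infty$. Replacing $u$ by
$\eta_ju$, we may thus assume that $u$ vanishes for $|t|$ near $T$. The case
$k=1$ follows from the case $k=0$ applied to $\sigma u$, because
$|\sigma'u|\le\sigma^{1/2}J(u)$ can be absorbed.

Let $k=0$. Denote the bracket in \eqref{both} by $\RR$, and put
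$\LL=\N{\mathbf 1_\Pi\,\sigma|u|_\sigma}$. The traction $S(u)\nu$ is bounded by
$C|\pa_\nu u|$. Proposition \ref{layer}, with exponent $1$ and $G=0$, gives
\begin{equation}\label{Lbound}
\LL\le C\RR+o(1)\N{J(u)}.
\end{equation}
Next, $P(\chi u)=(\chi F_0+[P,\chi]u)+\chi F_1$. By \eqref{cut},
\[
\N{[P,\chi]u}\le C\LL,\qquad
|Z(\chi F_1)|\le|Z(F_1)|+C\sigma\mathbf 1_\Pi|F_1|.
\]
Proposition \ref{interior} yields $\N{J(\chi u)}\le C(\RR+\LL)$.

The function $v=e^\ell(1-\chi)u$ satisfies
$|Pv|\le Ce^\ell\mathbf 1_\Pi(|F_0|+|F_1|+\sigma|u|_\sigma)$. By \eqref{maxreg},
\[
\N{v}_{H^{1,2}(Q)}+\N{\sigma|v|_\sigma}_{L^2(Q)}\le C(\RR+\LL).
\]
This bounds $\N{J((1-\chi)u)}$. It also bounds
$\Vert\sigma^{1/2}\pa_\nu u\Vert_\Sigma$, since $\pa_\nu v=e^\ell\pa_\nu u$ on
$\Sigma$ and
$\sigma\int_{\pa\Omega}|\nabla v|^2\le
C\int_\Omega(|\nabla^2v|^2+\sigma^2|\nabla v|^2)$.
Adding these estimates and using \eqref{Lbound}, we obtain \eqref{both}.
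\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that \eqref{both} remains true when $Pu=F_0+F_1+\MM$. The theorem is the
case $k=0$, $F_1=0$. In case (a) there is nothing to prove.

In case (c), Lemma \ref{volt} with $\alpha=1$ and $p=0$ gives
\[
\Vert\sigma^k\MM\Vert\le\frac{2C_0}N
\Vert\sigma^{k-1}(|\nabla^2u|+|\nabla u|+|u|)\Vert
\le\frac{2C_0}N\Vert\sigma^kJ(u)\Vert .
\]
This is absorbed if $N\ge\max(1,4C_0C)$, where $C$ is the constant in
\eqref{both}. That constant does not depend on $M$.

In case (b) we create a corner in the weight by means of a bounded factor. For
$N_1\ge1$ let
\[
p=N_1V\big(\sigma^{1/2}\mathbf 1_E\big),\qquad
E=\{t\in I:\ c_0|t|\sigma^{1/2}<N_1\}.
\]
On $E$ we have $|t|\le CN_1s^{-1/2}$, so $0\le p\le CN_1^2$ for large $s$.
Outside $E$ we have $-\sgn(t)\pa_t\ell\ge c_0|t|\sigma\ge N_1\sigma^{1/2}$.
Hence $-\sgn(t)\pa_t(\ell-p)\ge N_1\sigma^{1/2}$ almost everywhere, and Lemma
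\ref{volt} with $\alpha=1/2$ gives
\[
\Vert\sigma^ke^{-p}\MM\Vert\le\frac{2C_0}{N_1}\Vert\sigma^ke^{-p}J(u)\Vert .
\]
Apply Proposition \ref{nomem} to $e^{-p}u$. The terms containing $p'u$ are
negligible for large $s$, since $|p'u|\le N_1\sigma^{-1/2}J(u)$. The memory is
absorbed if $N_1$ is fixed large enough. Finally we remove the factor $e^{-p}$,
which is bounded above and below uniformly in $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
We use the inequality just proved, with $k=1$, $F_0=0$ and $F_1=F$. It remains
to bound $\Vert(\sigma^{1/2}+\sigma e^{-4\delta\sigma r})F\Vert$. For fixed $t$,
the trace of $e^\ell F$ has an extension $E$ such that
\[
\N{\,|E|_\sigma}_{L^2(\Omega)}\le C\big(\Vert e^\ell F\Vert_{H^{1/2}(\pa\Omega)}
+\sigma^{1/2}\Vert e^\ell F\Vert_{L^2(\pa\Omega)}\big).
\]
After subtracting $e^{-\ell}E$ from $F$, it suffices to prove that, at each time
$t_0$,
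\begin{equation}\label{dc}
\int_\Omega(\sigma+\sigma^2e^{-8\delta\sigma r})|h|^2e^{2\ell}dx
\le C\int_\Omega|Z(h)|^2e^{2\ell}dx,\qquad h\in H_0^1(\Omega).
\end{equation}

Fix a nonzero $\eta\in C_0^\infty(-1,1)$ and a small $\ep>0$, and let
$z=\eta(\ep\sigma(t_0)^{3/2}(t-t_0))h(x)$. By \eqref{ell}, on the support of $z$
the functions $\sigma$ and $\ell$ differ by $o(1)$ from their values at time
$t_0$. Put
\[
X=\Vert(\sigma^{-1/2}+e^{-4\delta\sigma r})|z|_\sigma\Vert,\qquad
G=-\curl z-(\dv z)\Id .
\]
Then $\Vert\sigma^{-1}\pa_tz\Vert\le C\ep X$ and $\Delta z=-\dv G$.

For the coefficients $\rho=\mu=1$, $\lambda=-1$ we have
$S(z)+G=2((\nabla z)^T-(\dv z)\Id)$. Since $z|_\Sigma=0$, this matrix is
orthogonal to all gradients. So for these coefficients $z$ solves
$Pz=\pa_tz+\dv G$ with zero traction on all of $\Sigma$. Proposition
\ref{layer}, with $\Gamma=\pa\Omega$ and $4\delta/5$ in place of $\delta$, gives
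\[
\Vert e^{-4\delta\sigma r}|z|_\sigma\Vert\le C\N{Z(z)}+(C\ep+o(1))X .
\]
With the original coefficient $a$ we have
\[
H_a(\chi z)=\chi\pa_tz+[H_a,\chi]z-\chi(\nabla a\cdot\nabla)z
-G\nabla(\chi a)+\dv(\chi aG).
\]
By \eqref{scw} and \eqref{cut}, $\Vert\sigma^{-1/2}|\chi z|_\sigma\Vert$ obeys
the same bound. Thus $X\le C\N{Z(z)}$ for small $\ep$ and large $s$. Dividing
the square of this inequality by the length of the time interval, we get
\eqref{dc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first prove \eqref{mainw} with $G$ in place of $G_0$. Denote the
corresponding bracket by $\RR$. As before, we may assume that $u$ vanishes for
$|t|$ near $T$. Proposition \ref{layer} gives
\[
\LL=\N{\mathbf 1_\Pi\,\sigma|u|_\sigma}\le C\RR+o(1)\N{\,|u|_\sigma}.
\]
The function $\chi u$ is $1$-interior, and
\[
P(\chi u)=\chi F-G\nabla\chi+[P,\chi]u+\dv(\chi G).
\]
Lemma \ref{split} with $k=1$ gives $\chi u=z_1+z_2$ with
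$\N{\sigma|z_1|_\sigma}+\N{Pz_2}\le C(\RR+\LL)$, and Proposition \ref{interior}
applies to $z_2$. Hence $\N{\,|u|_\sigma}\le C(\RR+\LL)$, and therefore
$\N{\,|u|_\sigma}\le C\RR$.

If $C_0>0$, Lemma \ref{volt} gives
$\N{\sigma G}\le\N{\sigma G_0}+2C_0N^{-1}\N{\nabla u}$. The last term is
absorbed for large $N$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Choose $(t_0,x_0)\in Q$ at which the values $a_0,b_0$ of $a,b$ are different.
Let $\beta=\nabla\varphi(t_0,x_0)$. Take $\xi\perp\beta$ with $|\xi|=|\beta|$,
and put $\zeta=\xi+i\beta$, so that $\zeta\cdot\zeta=0$. For a nonzero
$\eta\in C_0^\infty(\R^{1+n})$ let
\[
z=e^{is\zeta\cdot(x-x_0)}\,\eta\big(s^{3/2}(t-t_0),\,s^{1/2}(x-x_0)\big).
\]
On the support of $z$, the modulus of $e^{\ell+is\zeta\cdot(x-x_0)}$ is
comparable to $e^{\ell(t_0,x_0)}$, and $\sigma$ is comparable to $s$.

Write $\Box_c=\pa_t-c\Delta$. To leading order, $\nabla$ acts on such a function
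as multiplication by $is\zeta$, while $\pa_t$ and $\Box_c$ act on the profile
$\eta$ as
\[
s^{3/2}\pa_t\qquad\text{and}\qquad s^{3/2}(\pa_t-2ic\,\zeta\cdot\nabla).
\]
These two operators are injective on $C_0^\infty$. Define
\[
u_s=(\Box_{b_0}z)\,\xi+(b_0-a_0)\nabla(\xi\cdot\nabla z).
\]
A direct computation gives
\begin{gather*}
\dv u_s=\xi\cdot\nabla\Box_{a_0}z,\qquad
\curl u_s=\curl\big((\Box_{b_0}z)\xi\big),\\
\pa_tu_s-b_0\nabla\dv u_s-a_0\dv\curl u_s=(\Box_{a_0}\Box_{b_0}z)\,\xi .
\end{gather*}
The leading term of $u_s$ is $(a_0-b_0)s^2|\xi|^2z\zeta$. Consequently, in units
of $\N{z}$, the norms of
\[
u_s,\quad\nabla u_s,\quad\nabla^2u_s,\quad Z(u_s),\quad\nabla Z(u_s),\quad
\pa_tu_s
\]
are comparable to $s^2$, $s^3$, $s^4$, $s^{5/2}$, $s^{7/2}$, $s^{7/2}$
respectively. So each term of $J(u_s)$ has norm comparable to $s^3\N{z}$. By
\eqref{Lu} and the Lipschitz continuity of $a$ and $b$,
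\[
|Pu_s|\le C\big(|\Box_{a_0}\Box_{b_0}z|+s^{-1/2}|\nabla Z(u_s)|
+|\nabla u_s|\big).
\]
Hence $\N{Pu_s}\le Cs^3\N{z}$. \qed

\section{Proof of Theorem \ref{T4}}

We use the weight \eqref{ex}. We first fix $\kappa$, and then $M$ so that
\eqref{steep} holds with the required $N$. Let $u=\pa_t^2w$. Differentiating the
weak form of \eqref{KV} in $t$, we see that $u$ solves
\[
Pu=(\pa_tR)f+\dv G,\qquad G=\CC\nabla\pa_tw+(\pa_t\CC)\nabla w,
\]
with traction $\pa_tg$. In particular $\pa_tu\in L^2(I;H^{-1}(\Omega))$, so
$u\in C(\overline I;L^2(\Omega))$. Equation \eqref{KV} at $t=0$ gives
\begin{equation}\label{zero}
R(0,\cdot)f=\rho\,u(0,\cdot)-h ,
\end{equation}
and thus $h\in L^2(\Omega)$. Since
\begin{equation}\label{wu}
\pa_tw=w_1+\int_0^tu\,dt',\qquad w=w_0+tw_1+\int_0^t(t-t')u\,dt',
\end{equation}
we have $|G|\le C(|\nabla w_0|+|\nabla w_1|)+C_0V(\nabla u)$. Here $C_0$ depends
only on $\CC$ and $T$.

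Let $\mathcal D$ be the bracket in \eqref{inv1}, and let $C_s$ denote constants
that may depend on $s$. Theorem \ref{T2} and Lemma \ref{volt} give
\[
\N{\sigma u}+\N{\nabla u}+\N{G}\le C\N{f}+C_s\mathcal D .
\]
We integrate the inequality of Lemma \ref{energy}, with $k=m=0$, over $(-T,0)$.
The weight vanishes at $t=-T$, so
\[
\Vert e^{\ell(0,\cdot)}u(0,\cdot)\Vert_{L^2(\Omega)}
\le C(\N{\sigma u}+\N{G}+\N{f})\le C\N{f}+C_s\mathcal D .
\]
By \eqref{steep}, $\ell(t,x)\le\ell(0,x)-cs|t|$ with $c>0$. Hence
$\N{f}\le Cs^{-1/2}\Vert e^{\ell(0,\cdot)}f\Vert_{L^2(\Omega)}$. Together with
\eqref{zero}, this yields
\[
\Vert e^{\ell(0,\cdot)}f\Vert_{L^2(\Omega)}\le
Cs^{-1/2}\Vert e^{\ell(0,\cdot)}f\Vert_{L^2(\Omega)}+C_s\mathcal D .
\]
Fixing $s$ large, we obtain \eqref{inv1}.

Now make the additional assumptions, and let $\mathcal D_1$ be the bracket in
\eqref{inv2}. We have $\pa_tg=(S(u)+G)\nu$. By \eqref{wu} and the trace theorem,
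$\mathcal D\le C\mathcal D_1$, so $\N{f}_{L^2(\Omega)}\le C\mathcal D_1$. Again
by \eqref{wu}, $\dv G$ is the sum of a term bounded in $L^2(Q)$ by
$C\N{(w_0,w_1)}_{H^2(\Omega)}$ and a memory term of type (c). Theorem \ref{T1},
with $M$ large and $s$ fixed, bounds $u$ in $H^{1,2}((-T/2,T/2)\times\Omega)$ by
$C\mathcal D_1$. Therefore $\N{u(0,\cdot)}_{H^1(\Omega)}\le C\mathcal D_1$, and
\eqref{inv2} follows from \eqref{zero}. \qed

\section{Appendix}\label{App}

We keep the notation of Sections \ref{S2}, \ref{Sint} and \ref{Send}. The first
lemma is the classical scalar estimate. We include the proof because we need the
dependence of the constant on $K$.

\begin{lemma}\label{scalar}
Let $c\in\{a,b\}$ and $k\in\R$. If $z\in H^{1,2}(Q)$ has compact support in $Q$,
then
\[
K^{1/2}\Vert\Lambda^{k+1/2}|z|_\Lambda\Vert\le C_*\Vert\Lambda^kH_cz\Vert .
\]
\end{lemma}

\begin{proof}
Errors of size $C(|\nabla z|+\Lambda^{1/2}|z|)$ in the operator are absorbed for
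large $s$. Replacing $z$ by $\Lambda^kz$, we may therefore take $k=0$, and we
may replace $H_c$ by $c^{-1}\pa_t-\Delta$.

Choose $h_0\in C^\infty(\overline Q)$ within $\frac K2\min|\nabla\Phi|$ of the
continuous function $\Delta\Phi+2\Phi''(\nn,\nn)-K|\nabla\Phi|$. For
$h=\sigma h_0$ we then have
\[
h-\Delta\ell=2\ell''(\nn,\nn)-m,\qquad
\tfrac12K|\nabla\ell|\le m\le\tfrac32K|\nabla\ell| .
\]
Let $w=e^\ell z$ and
\[
P_1w=-\Delta w-|\nabla\ell|^2w,\qquad
P_2w=c^{-1}\pa_tw+2\nabla\ell\cdot\nabla w+hw .
\]
By \eqref{ell},
$e^\ell(c^{-1}\pa_t-\Delta)z=P_1w+P_2w+o(1)\Lambda^{3/2}w$. Integration by parts
gives
\begin{align*}
\int P_1w\,(2\nabla\ell\cdot\nabla w+hw)&=\int 2\ell''(\nabla w,\nabla w)
+2\ell''(\nabla\ell,\nabla\ell)w^2+w\nabla h\cdot\nabla w\\
&\quad+\int(h-\Delta\ell)(|\nabla w|^2-|\nabla\ell|^2w^2),\\
\int P_1w\;c^{-1}\pa_tw&=\int-c^{-2}(\nabla c\cdot\nabla w)\pa_tw
-\tfrac12\pa_t(c^{-1})|\nabla w|^2+\tfrac12\pa_t(c^{-1}|\nabla\ell|^2)w^2 .
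\end{align*}
These identities hold for smooth $w$ and extend by density. In the second one we
substitute $c^{-1}\pa_tw=P_2w-2\nabla\ell\cdot\nabla w-hw$. Put
$W=\int|\nabla\ell|(|\nabla w|^2+|\nabla\ell|^2w^2)$. Up to an error of at most
$\frac12\int|P_2w|^2+o(1)W$, the integral $\int P_1wP_2w$ equals
\begin{multline*}
\int2\Big(\ell''(\nabla w,\nabla w)+\ell''(\nn,\nn)|\nabla w|^2
+c^{-1}(\nabla c\cdot\nabla w)(\nabla\ell\cdot\nabla w)\Big)\\
+\int m\big(|\nabla\ell|^2w^2-|\nabla w|^2\big).
\end{multline*}
By \eqref{pc}, this is at least $KW/2$. Hence
$\int|P_1w+P_2w|^2\ge(K-o(1))W$. The lemma follows, since
$\Lambda\le|\nabla\ell|\le2\Lambda$.
\end{proof}

In the next two lemmas $\PP$ is one of $P$, $H_a$, $H_b$. In the last two cases
$\rho$ is to be read as $1$.

\begin{lemma}\label{energy}
Let $k\in\R$, $m\ge0$ and $f,G\in L^2(Q)$. If
$z\in L^2_{\rm loc}(I;H_0^1(\Omega))$ satisfies $(\PP+m\Lambda^2)z=f+\dv G$,
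then, with $E=\Lambda^ke^\ell$,
\[
\frac d{dt}\int_\Omega\rho|z|^2E^2
+\int_\Omega\big(C_*^{-1}|\nabla z|^2+(2m-C_*)\Lambda^2|z|^2\big)E^2
\le C_*\int_\Omega(|G|^2+\Lambda^{-2}|f|^2)E^2 .
\]
\end{lemma}

\begin{proof}
Test the equation with $E^2z$, and use $|\nabla E|\le3\Lambda E$,
$|\pa_tE|\le\Lambda^2E$ and Young's inequality. For $\PP=P$ we also apply
G\aa rding's inequality to $v=Ez\in H_0^1(\Omega)$, in the form
\[
\int S(v):\nabla v=\int\Big(\frac\mu2|\curl v|^2+(\lambda+2\mu)|\dv v|^2
+O(|v||\nabla v|)\Big).
\]
Here $\int(\frac12|\curl v|^2+|\dv v|^2)=\int|\nabla v|^2$.
\end{proof}

\begin{lemma}\label{split}
Let $k\in\R$ and $\varrho\in\{\frac14,1\}$. Let $z\in L^2(I;H^1_0(\Omega))$ be
$\varrho$-interior, with $\PP z=f+\dv G$ and $f,G\in L^2(Q)$. Then $z=z_1+z_2$,
where $z_1,z_2$ are $\frac\varrho4$-interior, $z_2\in H^{1,2}(Q)$, and
\[
\Vert\Lambda^k|z_1|_\Lambda\Vert+\Vert\Lambda^{k-1}\PP z_2\Vert
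\le C_*\Vert\Lambda^k(|G|+\Lambda^{-1}|f|)\Vert .
\]
For $\PP=H_a$ and $\PP=H_b$ we have, in addition,
\begin{equation}\label{scw}
K^{1/2}\Vert\Lambda^{-1/2}|z|_\Lambda\Vert\le
C_*\Vert\,|G|+\Lambda^{-1}|f|\,\Vert .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be a sufficiently large constant of type $C_*$. Let $z_0$ be the weak
solution of $(\PP+m\Lambda^2)z_0=\PP z$ which vanishes on $\Sigma$ and for $t$
near $-T$. By Lemma \ref{energy},
$\Vert\Lambda^k|z_0|_\Lambda\Vert\le
C_*\Vert\Lambda^k(|G|+\Lambda^{-1}|f|)\Vert$.

For large $j$, the function $\eta=\chi_0(4\Lambda r/\varrho)\eta_j(t)$ equals
$1$ near the support of $z$. Put $z_1=\eta z_0$ and $z_2=z-z_1$. Then
\[
\PP z_2=m\Lambda^2\eta z_0-[\PP,\eta]z_0 .
\]
As in \eqref{cut}, we get $|\PP z_2|\le C_*\Lambda|z_0|_\Lambda$ and
$|z_1|_\Lambda\le C_*|z_0|_\Lambda$. By \eqref{maxreg}, $z_2\in H^{1,2}(Q)$.
This proves the first assertion. For \eqref{scw}, take $k=0$, apply Lemma
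\ref{scalar} with exponent $-1$ to $z_2$, and use $K\le\Lambda$ for $z_1$.
\end{proof}

\begin{lemma}\label{volt}
Let $k\in\R$, $\alpha\in\{\frac12,1\}$ and $N\ge1$. Let $p=p(t)$ be Lipschitz,
and suppose that $-\sgn(t)\pa_t(\ell-p)\ge N\sigma^\alpha$ a.e. Then, for
$h\in L^2(Q)$,
\[
\Vert\sigma^{k+\alpha}e^{-p}Vh\Vert\le2N^{-1}\Vert\sigma^ke^{-p}h\Vert .
\]
\end{lemma}

\begin{proof}
Put $W=\sigma^{2k+\alpha}e^{2\ell-2p}$. By \eqref{ell},
$\pa_tW\le-N\sigma^\alpha W$ for $t>0$. Integrating $\pa_t(W(Vh)^2)$ over
$(0,T)$, we find
\[
N\int_0^T\sigma^\alpha W(Vh)^2dt\le2\int_0^TW|h|\,Vh\,dt .
\]
The same holds on $(-T,0)$. It remains to integrate in $x$ and to apply the
Cauchy--Schwarz inequality.
\end{proof}

\end{document}
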